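\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\IR{\mathbb{R}}\def\IC{\mathbb{C}}\def\IH{\mathbb{H}}
\def\CP{\mathbb{CP}^2}\def\CPb{\overline{\mathbb{CP}}{}^2}
\def\cF{{\cal F}}\def\cK{{\cal K}}\def\cN{{\cal N}}\def\cR{{\cal R}}
\def\cE{{\cal E}}\def\QM{{\cal QM}}\def\SM{{\cal SM}}
\def\im{{\rm Im}\,}\def\tr{{\rm tr}\,}
\def\la{\langle}\def\ra{\rangle}

\title{R-Symmetric Special Geometries and the Four-Manifolds that Carry the
Instantons of Twisted N=2 Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological twist of N=2 supergravity with a dilaton multiplet produces
first order equations that couple the metric, the gauge field and a
triholomorphic map. We determine their general form and the spaces on which
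they can be solved. The special K\"ahler manifolds with a continuous
R-symmetry of heterotic type are classified locally by a holomorphic matrix
$\tau(S)$, the known coset being $\tau=S{\bf 1}$. The same matrix fixes the
instanton equations when the R-symmetry is discrete. For every quaternionic
manifold and every compact gauging, all solutions satisfy $s/6-W^+\ge0$.
Up to homeomorphism, the closed simply connected four-manifolds that carry a
solution for some choice of matter are exactly $K3$, the rational surfaces and
the connected sums $k\CPb$, $k\ge0$. Compact hyperinstantons with full
gravitational back-reaction exist. There is, however, no back-reaction on ALE
spaces, nor on closed manifolds for the tree-level heterotic gauging.
\end{abstract}

\section{Introduction}

Twisting an N=2 theory gives a topological theory together with the instanton
equations on which it localizes. For matter coupled supergravity the twist was
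developed by Anselmi and Fr\'e \cite{AF1,AF2,AF3}. Bill\'o, D'Auria, Ferrara,
Fr\'e, Soriani and Van Proeyen \cite{B} extended it to the effective theory of
the heterotic string, with scalar manifolds
\begin{equation}
ST(n)=\frac{SU(1,1)}{U(1)}\times\frac{SO(2,n)}{SO(2)\times SO(n)},\qquad
HQ(m)=\frac{SO(4,m)}{SO(4)\times SO(m)} .
\end{equation}
They found an R-symmetry of $ST(n)$ that leaves the dilaton--axion field $S$
neutral, derived the coupled instanton conditions, and argued that these keep
their form on quantum corrected manifolds. They did not determine which
special manifolds have such a symmetry, or which solutions the coupled
conditions have.

In this paper we address both questions. We show that:
\begin{enumerate}
\item[i)] $ST(n)$ belongs to a family $ST_\tau(n)$ that depends on an arbitrary
holomorphic matrix $\tau(S)$ with $\im\tau>0$. This family exhausts the special
geometries with a continuous R-symmetry of the type of \cite{B}. For continuous
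or discrete R-symmetry, the only change in the instanton conditions is
$e^D\to\im\tau(S)$.
\item[ii)] The instanton conditions imply a curvature inequality that holds
for all scalar manifolds and all compact gauge groups.
\item[iii)] This inequality leaves a short list of closed simply connected
four-manifolds, and every entry of the list carries a solution.
\item[iv)] On ALE spaces the system always decouples. It also decouples on
closed manifolds when the gauge group acts on $HQ(m)$ through $SO(m)$.
\end{enumerate}
Points ii) and iii) are our main result. They apply to the classical model of
\cite{B} and to any correction of it that remains a two-derivative N=2
supergravity with these instanton conditions.

\section{Outline and Point of View}

\subsection{The geometrical data}

The theory is specified by three objects.

1) A special K\"ahler manifold $\SM$ of complex dimension $n+1$. Locally it is
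given by a holomorphic vector $\Omega=(X^\Lambda,F_\Lambda)\in\IC^{2n+4}$ with
\begin{equation}\label{special}
\la\Omega,d\Omega\ra=0,\qquad e^{-\cK}=i\la\Omega,\bar\Omega\ra>0,\qquad
\la\Omega,\Omega'\ra\equiv X\cdot F'-F\cdot X',
\end{equation}
and with positive metric $\partial_i\partial_{j^*}\cK$ \cite{CRTV}.

2) A quaternionic K\"ahler manifold $(\QM,h)$ of dimension $4m$ and negative
scalar curvature, which we normalize to $-4m(m+2)$. We write $Q$ for its rank
three bundle of complex structures and $J_u$ for a local frame of $Q$ with
$J_1J_2=J_3$. We set $\kappa_u=h(J_u\cdot,\cdot)$.

3) A compact gauge group $G$, acting on $\QM$ by isometries that preserve $Q$,
with Killing vectors $k_\alpha$ and momentum maps $P^u_\alpha$.

Signs and normalizations are collected in Appendix B.

\subsection{R-symmetry beyond the coset manifolds}

Following section 4.1 of \cite{B}, an R-symmetry is a group $U(1)$, or a
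finite cyclic group, of holomorphic maps $R$ of $\SM$ such that
\begin{equation}\label{Rsym}
\Omega(Rz)=\lambda\,{\cal M}\,\Omega(z),\qquad \lambda=e^{2i\vartheta},\qquad
{\cal M}\in Sp(2n+4,\IR).
\end{equation}
We call it {\it of heterotic type} at a fixed point if the Jacobian of $R$ there
has eigenvalues $(1,\lambda,\dots,\lambda)$. These are the charges of a neutral
dilaton and of $n$ ghosts for ghosts. In the discrete case we require
$\lambda\neq\pm1$ for the generator.

The example of \cite{B} is $ST(n)$. Discrete R-symmetries of Calabi--Yau moduli
spaces were studied in \cite{B2}. It is also known that Calabi--Yau periods
confined to a non-real eigenspace of an automorphism can be parametrized by a
complex ball \cite{Rohde,GvG}. We use the same eigenspace decomposition and
add the directions normal to the fixed locus.

Let $\tau_{\alpha\beta}(S)$ be a symmetric $n\times n$ matrix with $\im\tau>0$,
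holomorphic on an open subset of the upper half plane. We define $ST_\tau(n)$,
near $Y=0$, by
\begin{equation}\label{section}
\begin{aligned}
X^\Lambda&=\Big(\tfrac12(1+\Phi),\ \tfrac i2(1-\Phi),\ Y^\alpha\Big),&\qquad
\Phi&=\tau'_{\alpha\beta}(S)\,Y^\alpha Y^\beta,\\
F_\Lambda&=\Big(SX^0,\ SX^S,\ -\tau_{\alpha\beta}(S)Y^\beta\Big),&
\Lambda&=0,S,\alpha .
\end{aligned}
\end{equation}

\begin{theorem}\label{T1}
For every such $\tau$, $ST_\tau(n)$ is special K\"ahler and has a continuous
R-symmetry of heterotic type. Conversely, near the fixed point, every special
manifold with such a symmetry is some $ST_\tau(n)$. For a discrete R-symmetry of
heterotic type the section can be brought to the form (\ref{section}) up to
terms of order $Y^2$. In both cases the twist of \cite{B} gives the instanton
conditions of $ST(n)$ with $e^D\delta_{\alpha\beta}$ replaced by
$\im\tau_{\alpha\beta}(S)$ in the gauge equation.
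\end{theorem}

\subsection{The coupled instantons}

Space-time is a connected oriented Riemannian four-manifold $(M,g)$. Our
orientation is opposite to that of \cite{B}, so that the local complex
structures $j_u$, with $j_1j_2=j_3$, have {\it self-dual} forms
$\theta_u=g(j_u\cdot,\cdot)$. The other fields are a $G$-connection $A$ with
curvature $\cF$ and a section $q$ of the associated $\QM$-bundle. An
{\it instanton} is a smooth configuration of these fields, together with an
identification $j_u\leftrightarrow J_u$ of the $SO(3)$ bundles $\Lambda^+$ and
$q^*Q$, such that
\begin{gather}
\mbox{spin connection of }\Lambda^+\;=\;\mbox{gauged connection of }q^*Q,
\label{I1}\\
Dq=\sum_u J_u\circ Dq\circ j_u,\label{I2}\\
\cF^{\alpha+}=-\gamma^{\alpha\beta}\sum_uP^u_\beta\,\theta_u .\label{I3}
\end{gather}
These are the gravitino, hyperino and gaugino conditions of section 5 of
\cite{B}. The matrix $\gamma$ is a positive constant times $(\im\tau)^{-1}$. The
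sign in (\ref{I3}) is the one that belongs to the positive scalar potential
of the theory \cite{AF3},
\begin{equation}
V=V_1+V_2+V_3,\qquad V_u=\gamma^{\alpha\beta}P^u_\alpha P^u_\beta ,
\end{equation}
as the field equations (\ref{scalar}) and (\ref{tension}) below confirm.

The fourth condition of \cite{B} is $\partial_aS=0$, read there in Euclidean
signature as the H-monopole equation. It affects (\ref{I1})--(\ref{I3}) only
through $\gamma$. We therefore allow $\gamma$ to be {\it any} real, positive
definite, point dependent matrix when we derive restrictions on the solutions.
When we construct solutions we take the dilaton and axion constant, so that
the fourth condition holds as well.

Anselmi and Fr\'e showed that solutions of the system with constant $\gamma$
obey the Einstein--Yang--Mills--matter equations \cite{AF3}. They also found
that the simplest ans\"atze for hyperinstantons fail once gravity is dynamical
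\cite{AF2}. Supersymmetric Euclidean solutions have since been classified
locally in minimal gauged supergravity, which has no matter multiplets
\cite{DGST}. We know of no earlier global classification for
(\ref{I1})--(\ref{I3}), and of no earlier compact solution with $Dq\ne0$.

\subsection{The four-manifolds that carry instantons}

Let $s$ be the scalar curvature of $g$, $W^+$ its self-dual Weyl curvature, and
$W^+_{uv}$ the matrix of $W^+$ in the frame $\theta_u$.

\begin{theorem}\label{T2}
For any $\QM$, $G$ and $\gamma$, every instanton satisfies, in every frame,
\begin{align}
s&=|Dq|^2+4V,\label{scalar}\\
\frac s6-W^+_{11}&=\frac18\,\big|Dq-J_1\circ Dq\circ j_1\big|^2+V_2+V_3 .
\label{key}
\end{align}
In particular $s/6-W^+\ge0$. If $M$ is closed, exactly one of the following
holds.
\begin{enumerate}
\item[i)] $Dq=0$, $P=0$, $\cF^+=0$, and $g$ is Ricci-flat with $W^+=0$. Then $M$
is flat or finitely covered by a $K3$ surface.
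\item[ii)] $s\not\equiv0$ and $b^+(M)=1$. Then $g$ is K\"ahler and $M$ is a
rational or ruled surface. If $j_1$ is its complex structure, then
$Dq\circ j_1=-J_1\circ Dq$, $P^2=P^3=0$, and $\cF$ is of type $(1,1)$.
\item[iii)] $s\not\equiv0$ and $b^+(M)=0$.
\end{enumerate}
\end{theorem}

Eq.~(\ref{scalar}) is the trace of the Einstein equation. The new information is
(\ref{key}). The inequality $s/6-W^+\ge0$ is known as half nonnegative isotropic
curvature, and its effect on $b^+$ is a standard Bochner argument
\cite{MW,RS}. What we add is that the instanton conditions force this
inequality, and that the resulting restriction on simply connected manifolds
is sharp.

\begin{theorem}\label{T3}
A closed simply connected four-manifold that carries an instanton is
diffeomorphic to one of
\begin{equation}\label{list}
K3,\qquad S^2\times S^2,\qquad \CP\#k\CPb\quad(k\ge0),
\end{equation}
or is homeomorphic to a connected sum $k\CPb$, where $k\geq 0$ and $k=0$ means
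$S^4$. Conversely, each of these manifolds, with its standard smooth structure,
carries an instanton with constant dilaton and complete $\QM$. More precisely:
\begin{enumerate}
\item[a)] all of them, except possibly $\CP\#\CPb$ and $\CP\#2\CPb$, occur for
the scalar manifold $ST(n)\times HQ(m)$, with $G=SO(2)$ or $SO(3)$;
\item[b)] there is a complete eight-dimensional $\QM$ for which every del Pezzo
surface of degree at least two carries, in every K\"ahler class, an ungauged
instanton with $q$ not constant.
\end{enumerate}
\end{theorem}

The two manifolds left out in a) are del Pezzo surfaces of degrees $8$ and $7$,
so they are covered by b).

The moduli counting of \cite{B} concerns ALE spaces. We call $M$ {\it ALE} if
it is complete and, outside a compact set, is identified with
$(\IR^4\setminus{\rm ball})/\Gamma$, where $\Gamma$ is a finite subgroup of the
$SU(2)$ that fixes the constant self-dual forms, and
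\begin{equation}\label{ALE}
g-\delta=O(r^{-\sigma}),\qquad \partial g=O(r^{-\sigma-1}),\qquad\sigma>2 .
\end{equation}
The usual gravitational instantons have $\sigma=4$.

\begin{theorem}\label{T4}
An instanton has $Dq=0$, $P=0$, $\cF^+=0$, ${\rm Ric}=0$ and $W^+=0$ in each of
the following situations:
\begin{enumerate}
\item[a)] $M$ is ALE, and $\QM$, $G$ and $\gamma$ are arbitrary. In this case $g$
is hyperk\"ahler. No boundary condition on $q$ or $A$ is needed.
\item[b)] $M$ is closed, $\QM=HQ(m)$, $G$ acts through $SO(m)$, and $\gamma$ is
arbitrary.
\end{enumerate}
\end{theorem}

Section 3 proves Theorem \ref{T1}. Section 4 proves Theorem \ref{T2}, the first
half of Theorem \ref{T3} and Theorem \ref{T4}a. The solutions are constructed in
section 5, and Theorem \ref{T4}b is proved in section 6.

\section{Special geometry of the $ST_\tau(n)$ manifolds}

\subsection{The symplectic section}

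In (\ref{section}) we have $(X^0)^2+(X^S)^2=\Phi$, and therefore
\begin{equation}
\la\Omega,d\Omega\ra=\big[(X^0)^2+(X^S)^2-\tau'_{\alpha\beta}Y^\alpha Y^\beta\big]dS=0 .
\end{equation}
The K\"ahler potential is given by
\begin{equation}
e^{-\cK}=\im S\,(1+|\Phi|^2)-2\,\im\tau_{\alpha\beta}\,Y^\alpha\bar Y^\beta .
\end{equation}
At $Y=0$ the metric is block diagonal and positive:
\begin{equation}\label{metric}
g_{S\bar S}=\frac1{4(\im S)^2},\qquad
g_{\alpha\beta^*}=\frac{2\,\im\tau_{\alpha\beta}}{\im S}.
\end{equation}
So (\ref{section}) defines a special manifold near $Y=0$.

The map $Y\to\lambda Y$ sends $\Phi$ to $\lambda^2\Phi$. Now
$(X^0,X^S)=\frac12(1,i)+\frac12\Phi\,(1,-i)$, and the vectors $(1,\pm i)$ have
eigenvalues $\lambda^{\mp1}$ under the rotation by $2\vartheta$. Hence
(\ref{Rsym}) holds, with ${\cal M}$ equal to this rotation on $(X^0,X^S)$ and on
$(F_0,F_S)$, and to the identity on the other components.

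The choice $\tau=S{\bf 1}$ gives the Calabi--Visentini section of $ST(n)$, and a
constant $\tau$ gives the minimal coupling. The other members of the family are
in general not even locally homogeneous as special manifolds. Indeed, at $Y=0$
the Yukawa coupling $C_{S\alpha\beta}$ is proportional to
$e^{\cK}\tau'_{\alpha\beta}$. For $\tau=t(S){\bf 1}$ its norm is proportional to
$|t'|\,\im S/\im t$, which is not constant in general.

\subsection{The general R-symmetric manifold}

Now let $\SM$ have an R-symmetry of heterotic type. Averaging a chart over the
compact group gives coordinates $(x,y^\alpha)$ in which $R(x,y)=(x,\lambda y)$.
Expand $\Omega=\sum_k\Omega_k$, with $\Omega_k$ homogeneous of degree $k$ in $y$.
Then (\ref{Rsym}) becomes
\begin{equation}\label{weights}
{\cal M}\,\Omega_k=\lambda^{k-1}\Omega_k .
\end{equation}
Let $\cE_-,\cE_0,\cE_+$ be the eigenspaces of ${\cal M}$ for the three distinct
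eigenvalues $\lambda^{-1},1,\lambda$.

By (\ref{special}) and positivity of the metric, $\Omega$ and its first
derivatives span a Lagrangian subspace on which the Hermitian form
$i\la v,\bar v\ra$ has signature $(1,n+1)$. With their conjugates they therefore
form a basis of $\IC^{2n+4}$. At $y=0$, eq.~(\ref{weights}) puts $\Omega_0$ and
$\partial_x\Omega_0$ in $\cE_-$ and the $\partial_\alpha\Omega_1$ in $\cE_0$. It
follows that
\begin{equation}
\IC^{2n+4}=\cE_-\oplus\cE_0\oplus\cE_+,\qquad \cE_+=\bar\cE_-,\qquad
\dim\cE_\pm=2 .
\end{equation}
Since ${\cal M}$ is symplectic and $\lambda^2\ne1$, the spaces $\cE_\pm$ are
isotropic, dual to each other and orthogonal to $\cE_0$. The Hermitian form has
signature $(1,1)$ on $\cE_-$ and is negative on the span of the
$\partial_\alpha\Omega_1$.

\medskip\noindent$\bullet$ {\it Degree zero.}
Choose a basis ${\bf e},{\bf f}$ of $\cE_-$ with
$\la{\bf e},\bar{\bf e}\ra=\la{\bf f},\bar{\bf f}\ra=0$ and
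$\la{\bf e},\bar{\bf f}\ra=\frac12$. The real and imaginary parts of $2{\bf e}$
and $2{\bf f}$ form a real Darboux basis of $\cE_-\oplus\cE_+$. After rescaling
$\Omega$ by a function of $x$ we have $\Omega_0={\bf e}+S\,{\bf f}$ with
$\im S>0$. Since $\Omega_0$ and $\partial_x\Omega_0$ are independent, $S$ can
replace $x$ as a coordinate.

\medskip\noindent$\bullet$ {\it Degree one.}
Fix a real Darboux basis of $\cE_0$. A negative Lagrangian subspace is then the
graph $F_\alpha=-\tau_{\alpha\beta}X^\beta$ of a symmetric matrix with
$\im\tau>0$. The span of the $\partial_\alpha\Omega_1$ thus defines a holomorphic
$\tau(S)$. We take the components $X^\alpha$ of $\Omega_1$ as new coordinates
$Y^\alpha$. They are linear in $y$, so the grading is unchanged. Now $\Omega$
agrees with (\ref{section}) up to order $Y^2$, which is the claim in the
discrete case.

\medskip\noindent$\bullet$ {\it Higher degrees.}
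If the group is $U(1)$, eq.~(\ref{weights}) gives $\Omega_2\in\cE_+$ and
$\Omega_k=0$ for $k\ge3$. The degree two part of $\la\Omega,d\Omega\ra=0$ is
\begin{equation}
\la\Omega_0,d\Omega_2\ra+\la\Omega_2,d\Omega_0\ra=\Phi\,dS .
\end{equation}
Contraction with $Y^\alpha\partial_\alpha$ gives $\la\Omega_0,\Omega_2\ra=0$.
Contraction with $\partial_S$ then gives $2\la\Omega_2,{\bf f}\ra=\Phi$. As
$\cE_+$ is dual to $\cE_-$, the unique solution is
$\Omega_2=\Phi\,(\bar{\bf e}+S\,\bar{\bf f})$. This is (\ref{section}).

\subsection{The twist}

As in \cite{B}, the gauge group acts on the $Y^\alpha$ and on the components
$(X^\alpha,F_\alpha)$ by the adjoint and coadjoint representations, and it fixes
the remaining components. The instanton conditions are the variations of the
antighosts with all ghost-charged fields set to zero. These fields are the
fermions, $Y^\alpha$, $A^0$ and $A^S$.

The variations are listed in Appendix C of \cite{B}. Without fermions they
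involve $\SM$ only through $\Omega$, its covariant derivatives
$\nabla_i\Omega$, the metric, the K\"ahler connection, the kinetic matrix $\cN$,
and the Killing vectors with their prepotential. The last two vanish at $Y=0$,
because $G$ fixes $\Omega$ there. All the others are determined at $Y=0$ by
$\Omega_0+\Omega_1$. The matrix $\cN$ is defined by $F=\cN X$ and
$\nabla_iF=\bar\cN\,\nabla_iX$, and we find at $Y=0$
\begin{equation}
X^\alpha=\nabla_SX^\alpha=0,\qquad\nabla_\beta X^\Lambda=\delta_\beta^\Lambda,
\qquad\cN_{0\alpha}=\cN_{S\alpha}=0,\qquad
\cN_{\alpha\beta}=-\bar\tau_{\alpha\beta}.
\end{equation}
The first relation removes $\cF^\alpha$ and the gauging shifts from the
gravitino, dilatino and hyperino variations. The K\"ahler connection at $Y=0$
does not contain $\tau$. These three conditions are therefore those of $ST(n)$.

In the gaugino variation the field strength enters as
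$g^{\alpha^*j}\nabla_jX^\Lambda\,\im\cN_{\Lambda\Sigma}\cF^\Sigma$ and the
momentum map as $g^{\alpha^*j}\nabla_jX^\Lambda P^u_\Lambda$, with a relative
coefficient that does not depend on $\SM$. Cancelling the invertible factor
$g^{\alpha^*\beta}$ leaves the equation of \cite{B} with
$\im\cN_{\alpha\beta}=\im\tau_{\alpha\beta}$ in place of
$e^D\delta_{\alpha\beta}$. This proves Theorem \ref{T1}.

\section{The curvature of a coupled instanton}

\subsection{The general identity}

Let $\cR$ be the curvature operator of $g$ and set
\begin{equation}
a_{uv}=\tfrac12\la\cR\theta_u,\theta_v\ra=W^+_{uv}+\frac s{12}\delta_{uv},
\qquad\tr a=\frac s4 .
\end{equation}
From now on $\la\,,\ra$ denotes Riemannian scalar products. The curvature of
(\ref{I1}) is (see Appendix B)
\begin{equation}\label{curv}
-\cR\theta_u=\kappa_u(Dq,Dq)+\cF^\alpha P^u_\alpha .
\end{equation}
This is the form in which the gravitational condition appears in section 2.5
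of \cite{B}. It is all that we use of (\ref{I1}) in the present section.

Fix a point and write $L=Dq$. On linear maps $TM\to T\QM$ define
$C_uL=J_uLj_u$, with no sum over $u$. Each $C_u$ is an isometry with $C_u^2=1$,
so it is symmetric. Condition (\ref{I2}) reads
\begin{equation}\label{Csum}
(C_1+C_2+C_3)L=L .
\end{equation}
In an orthonormal frame $e_b$ we have, again with no sum over $u$,
\begin{equation}
\la\kappa_u(L,L),\theta_u\ra=\frac12\sum_bh(J_uLe_b,Lj_ue_b)
=-\frac12\la C_uL,L\ra .
\end{equation}
Eq.~(\ref{I3}) gives $\la\cF^\alpha,\theta_u\ra=-2\gamma^{\alpha\beta}P^u_\beta$.
Inserting both in (\ref{curv}) we obtain
\begin{equation}\label{auu}
a_{uu}=\tfrac14\la C_uL,L\ra+V_u .
\end{equation}
Summing over $u$ and using (\ref{Csum}) gives (\ref{scalar}).

A single entry (\ref{auu}) can be negative, but the sum of two cannot. Using
(\ref{Csum}) and $(1-C_1)^2=2(1-C_1)$,
\begin{equation}
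a_{22}+a_{33}=\tfrac14\la(1-C_1)L,L\ra+V_2+V_3
=\tfrac18|(1-C_1)L|^2+V_2+V_3 .
\end{equation}
The left hand side is $s/4-a_{11}=s/6-W^+_{11}$, which proves (\ref{key}). The
equations are invariant under simultaneous rotations of the $j_u$ and the
$J_u$, so $\theta_1$ can point in any direction of $\Lambda^+$. Hence
$s/6-W^+\ge0$.

We record one consequence. If $s\equiv0$, then (\ref{scalar}) gives $Dq=0$ and
$P=0$, and (\ref{curv}) gives $\cR\theta_u=0$. With (\ref{I3}), this means
\begin{equation}\label{dec}
s\equiv0\quad\Longrightarrow\quad Dq=0,\quad P=0,\quad\cF^+=0,\quad
{\rm Ric}=0,\quad W^+=0 .
\end{equation}

\subsection{Closed manifolds}

A closed self-dual two-form $\varphi$ obeys the Weitzenb\"ock formula (see
\cite{RS}, section 4)
\begin{equation}\label{weitz}
\tfrac12\Delta|\varphi|^2=|\nabla\varphi|^2
+2\Big\la\Big(\frac s6-W^+\Big)\varphi,\varphi\Big\ra,
\qquad\Delta={\rm div\,grad}.
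\end{equation}
On a closed $M$ we integrate and conclude that both terms on the right vanish.
Every harmonic self-dual form is thus parallel.

If $s\equiv0$ we have (\ref{dec}). A closed Ricci-flat four-manifold with
$W^+=0$ is flat or finitely covered by a $K3$ surface \cite{Hit}. This is case i).

Suppose $s\not\equiv0$. Two independent parallel sections would make
$\Lambda^+$ flat and force $s\equiv0$, so $b^+\le1$. If $b^+=0$ we are in case
iii). If $b^+=1$ we normalize the parallel form to be $\theta_1$, and $g$ is
K\"ahler. The last term of (\ref{weitz}) vanishes, hence so does the right hand
side of (\ref{key}). This gives $Dq\circ j_1=-J_1\circ Dq$ and $P^2=P^3=0$. By
(\ref{I3}), $\cF^+$ is then proportional to $\theta_1$, so $\cF$ is of type
$(1,1)$. A compact K\"ahler surface with $\int s>0$ is rational or ruled
\cite{Yau74}. This is case ii), and Theorem \ref{T2} is proved.

Now let $M$ be simply connected. In case i) it is a $K3$ surface. In case ii) it
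is a rational surface, hence diffeomorphic to $S^2\times S^2$ or to
$\CP\#k\CPb$. In case iii) the intersection form is negative definite or zero.
It is then diagonal by Donaldson's theorem, and $M$ is homeomorphic to $k\CPb$
by Freedman's \cite{DF}. This proves the first half of Theorem \ref{T3}.

\subsection{ALE spaces}

The argument is modelled on the rigidity part of the positive mass theorem
\cite{Wit,Nak}. We use two-forms instead of spinors, so $M$ need not be spin.

Let $\psi_0$ be a constant self-dual form on $\IR^4$. It has a
$\Gamma$-invariant primitive with linear coefficients. Cutting this primitive
off, we get a closed form $\psi$ on $M$ that equals $\psi_0$ near infinity. By
(\ref{ALE}) its anti-self-dual part $\psi^-$ is $O(r^{-\sigma})$, and so is square
integrable.

The $L^2$ Hodge--Kodaira decomposition gives $\psi^-=\eta_0+\eta_1+\eta_2$. Here
$\eta_0$ is closed and coclosed, while $\eta_1$ and $*\eta_2$ are $L^2$ limits of
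differentials of compactly supported forms. The decomposition is unique and
$*\psi^-=-\psi^-$, so $*\eta_0=-\eta_0$ and $\eta_2=-*\eta_1$. Thus
$\eta=\eta_0+2\eta_1$ is a closed $L^2$ form with $\eta^-=\psi^-$. The form
\begin{equation}
\varphi=\psi-\eta
\end{equation}
is closed and self-dual, hence smooth by elliptic regularity.

Let $\chi_\ell\geq0$ be a cutoff equal to $1$ for $r\le\ell$ and to $0$ for
$r\ge2\ell$, with $|\Delta\chi_\ell|\le C\ell^{-2}$. Let $\epsilon_\ell$ be the
$L^2$ norm of $\eta$ on the shell $\ell\le r\le2\ell$; it tends to zero as
$\ell\to\infty$. The shell has volume $O(\ell^4)$, and on it
$|\varphi|^2-c_0=O(r^{-\sigma}+|\eta|+|\eta|^2)$, where the constant $c_0$ is the
squared Euclidean norm of $\psi_0$. From (\ref{weitz}) and $s/6-W^+\ge0$,
\begin{equation}
\int\chi_\ell|\nabla\varphi|^2\le\frac12\int(|\varphi|^2-c_0)\,\Delta\chi_\ell
\le C'\big(\ell^{2-\sigma}+\epsilon_\ell+\ell^{-2}\epsilon_\ell^2\big)
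\longrightarrow0 .
\end{equation}
So $\varphi$ is parallel. The linear map $\psi_0\mapsto\varphi$ is injective,
because $\psi$ is not square integrable when $\psi_0\ne0$. Hence $\Lambda^+$ has
three independent parallel sections, $g$ is hyperk\"ahler, and (\ref{dec})
applies. This proves Theorem \ref{T4}a.

\section{The construction of compact instantons}

On $K3$ we take a hyperk\"ahler metric \cite{Yau78}, $A=0$, a constant $q$, and
the trivial action of $G$ on $\QM$. The other manifolds require matter sources.

\subsection{Fayet--Iliopoulos terms in the $HQ(m)$ case}

Let $o$ be the origin of $HQ(m)$. The subgroup $SO(3)\subset SO(4)$ that fixes a
vector of $\IR^4$ leaves $o$ fixed and acts on the fibre $Q_o$ in the vector
representation. We choose its generators so that
$P^u_\alpha(o)=\delta^u_\alpha$. We put $q\equiv o$, which solves (\ref{I2})
because $Dq=0$. With $\SM=ST(n)$ and constant dilaton,
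$\gamma^{\alpha\beta}=\gamma_0\delta^{\alpha\beta}$ for a constant $\gamma_0>0$.

\medskip\noindent$\bullet$ {\it The group $SO(3)$ and the manifolds $k\CPb$.}

We embed the spin connection in the gauge connection, as in \cite{CD}. That is,
the gauge bundle is the frame bundle of $\Lambda^+$ and $A$ is its Levi--Civita
connection. Then (\ref{I1}) holds and $\cF^u=-\cR\theta_u$. Condition (\ref{I3})
becomes $a_{uv}=\gamma_0\delta_{uv}$, namely
\begin{equation}\label{asd}
W^+=0,\qquad s=12\gamma_0 .
\end{equation}
For every $k\ge0$, the manifold $k\CPb$ has a conformal class with $W^+=0$ and
positive Yamabe constant \cite{LeB91}. This class contains a metric of constant
positive scalar curvature \cite{Schoen}. A constant rescaling of it solves
(\ref{asd}).

\medskip\noindent$\bullet$ {\it The group $SO(2)$ and the rational surfaces.}

Now gauge only the generator $\alpha=1$. Let $g$ be K\"ahler, with K\"ahler form
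$\theta_1$ and Ricci form $\rho=\cR\theta_1$. Let $A$ be the Levi--Civita
connection on the plane bundle $\theta_1^\perp\subset\Lambda^+$. Then (\ref{I1})
holds and $\cF=-\rho$. Since $\rho^+=\frac s4\theta_1$, condition (\ref{I3})
becomes
\begin{equation}
s=4\gamma_0 .
\end{equation}
So every K\"ahler metric of constant positive scalar curvature is, after
rescaling, an instanton. That such metrics solve the second order
Einstein--Maxwell equations was observed by LeBrun \cite{LeB08}.

The standard metrics on $\CP$ and $S^2\times S^2$ are of this kind. So are the
K\"ahler--Einstein metrics of Tian and Yau on $\CP\#k\CPb$ for $3\le k\le8$
\cite{TY}. For $k\ge9$ we use Theorem 1.1 of Arezzo and Pacard \cite{AP}. It
implies that if a compact K\"ahler manifold has constant positive scalar
curvature and no nonzero holomorphic vector field, then its blow-up at any
finite set of points has a K\"ahler metric of constant positive scalar
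curvature. We apply it to the surface with $k=8$, whose automorphism group is
finite. This proves Theorem \ref{T3}a.

\subsection{Hyperinstantons with back-reaction}

The blow-ups of $\CP$ at one or two points have no K\"ahler metric of constant
scalar curvature \cite{Besse}. Here we take $G$ trivial and let the map $q$
supply the Ricci form. The mechanism is familiar in two dimensions from stringy
cosmic strings and from N=1 supergravity on Riemann surfaces \cite{GSVY,CLS}.

In Appendix A we construct a complete eight-dimensional quaternionic K\"ahler
manifold $\QM_8$ of negative scalar curvature. It contains a copy of $\CP$ with
the following properties:
\begin{enumerate}
\item[i)] along $\CP$ the bundle $Q$ has a parallel section $J_1$, which acts on
$T\CP$ as {\it minus} the usual complex structure;
\item[ii)] $\omega=-\kappa_1|_{\CP}$ is a K\"ahler form, and $[\omega]/2\pi$ is the
hyperplane class.
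\end{enumerate}

Let $M$ be a del Pezzo surface of degree at least two, with complex structure
$j_1$. It is simply connected, and its anticanonical bundle is generated by
global sections. Three generic sections have no common zero. They define a
non-constant holomorphic map
\begin{equation}
q:M\longrightarrow\CP\subset\QM_8,\qquad[q^*\omega]=2\pi c_1(M).
\end{equation}
By Yau's theorem \cite{Yau78}, each K\"ahler class of $M$ contains a unique
K\"ahler metric $g$ with Ricci form
\begin{equation}\label{ricci}
\rho=q^*\omega .
\end{equation}

We check (\ref{I1}). There are parallel splittings
$\Lambda^+=\IR\theta_1\oplus\theta_1^\perp$ and $q^*Q=\IR J_1\oplus J_1^\perp$. The
two oriented plane bundles have curvatures $-\rho$ and $q^*\kappa_1$, which are
equal by (\ref{ricci}). They therefore differ by a flat $U(1)$ bundle, which is
trivial because $M$ is simply connected. This gives a parallel identification
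$j_u\leftrightarrow J_u$.

We check (\ref{I2}). By property i), $L=dq$ satisfies $Lj_1=-J_1L$, that is
$C_1L=L$. The quaternionic algebra gives $C_3=-C_2C_1$, so $(C_2+C_3)L=0$.
Hence (\ref{Csum}) holds.

Condition (\ref{I3}) is empty. This proves Theorem \ref{T3}b and completes the
proof of Theorem \ref{T3}.

\section{The gauging of the heterotic effective theory}

In the tree-level heterotic theory the gauge group acts on $HQ(m)$ through the
factor $SO(m)$. We show that neither mechanism of section 5, nor any other, can
then curve $\Lambda^+$.

We first derive the scalar field equation for point dependent $\gamma$. By
(\ref{I1}) the tensor $\sum_uJ_u\otimes j_u$ is parallel. Taking the divergence
of (\ref{I2}), and using (\ref{DDq}), (\ref{I3}) and (\ref{dP}), we get
\begin{equation}\label{tension}
\begin{aligned}
D^bD_bq&=\sum_{u,b}J_u\,(D_{e_b}Dq)(j_ue_b)
=\sum_u\la\cF^\alpha,\theta_u\ra\,J_uk_\alpha\\
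&=-2\gamma^{\alpha\beta}\sum_uP^u_\beta\,J_uk_\alpha={\rm grad}\,V .
\end{aligned}
\end{equation}
The gradient is taken on $\QM$ at fixed $\gamma$.

In Appendix A we exhibit an $SO(m)$-invariant function $f$ on $HQ(m)$ and a
constant $c>0$ such that, for any gauging through $SO(m)$ and any $\gamma$,
\begin{equation}\label{fprop}
{\rm Hess}\,f>0,\qquad h({\rm grad}\,f,{\rm grad}\,V)=\frac4c\,V .
\end{equation}
Since $f$ is invariant, $f(q)$ is a function on $M$. The chain rule and
(\ref{tension}) give
\begin{equation}
\Delta f(q)=\sum_b{\rm Hess}\,f\,(D_bq,D_bq)+\frac4c\,V .
\end{equation}
Integrating over a closed $M$ we find $Dq=0$ and $V=0$. Then $s\equiv0$ by
(\ref{scalar}), and (\ref{dec}) proves Theorem \ref{T4}b.

On a fixed background, eqs.~(\ref{I2}) and (\ref{I3}) generalize the monopole
equations \cite{Wmon,AF3}. Theorem \ref{T4}b says that, once the metric is
dynamical, the tree-level heterotic gauging has no monopole with $P\ne0$ on any
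closed four-manifold. For a general gauging, Theorem \ref{T2} shows that a
solution with $P\neq0$ or $Dq\neq0$ requires $b^+\le1$.

Theorem \ref{T4}a bears on the moduli counting of \cite{B}, which takes the
metric to be a hyperk\"ahler ALE metric. There is no other branch of smooth ALE
solutions, whatever the corrections to the scalar manifolds. The metrics that
occur are those classified by Kronheimer \cite{Kron}.

Our results have the following limits. The manifolds with $b^+=0$ are determined
only up to homeomorphism. Singular solutions, and complex saddle points with
$\gamma$ not positive, are not covered. Theorem \ref{T1} is local and concerns
R-symmetries with the classical charges; it does not say which $\tau(S)$ occur
in string vacua.

\appendix
\section*{Appendix A: Two quaternionic manifolds}
\setcounter{section}{1}\setcounter{equation}{0}

\noindent$\bullet$ {\it A convex function on $HQ(m)$.}

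We parametrize $HQ(m)$ by a real $m\times4$ matrix $Z$, with coset
representative
\begin{equation}
{\cal L}=\begin{pmatrix}U&Z^T\\Z&U'\end{pmatrix},\qquad U=(1+Z^TZ)^{1/2},\qquad
U'=(1+ZZ^T)^{1/2}.
\end{equation}
Note that $U'Z=ZU$. Tangent vectors are $m\times4$ matrices $E$, with
$h(E,E)=c\,\tr E^TE$ for a constant $c>0$. The geodesic in the direction $E$ is
represented by
${\cal L}\exp t\left(\begin{smallmatrix}0&E^T\\E&0\end{smallmatrix}\right)$. Its two
left blocks are
\begin{equation}\label{geod}
U(t)=U+tZ^TE+\tfrac12t^2UE^TE+O(t^3),\qquad Z(t)=Z+tU'E+O(t^2).
\end{equation}
Let $f$ be the logarithm of the determinant of the upper left block. It does
not depend on the coset representative and is $SO(m)$-invariant. With
$T=U^{-1}Z^T$, eq.~(\ref{geod}) gives
\begin{equation}
df(E)=\tr TE,\qquad{\rm Hess}\,f(E,E)=\tr E^TE-\tr(TE\,TE).
\end{equation}
Since $TT^T=1-U^{-2}$, the operator norm of $T$ is less than one. Hence
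$|\tr(TE\,TE)|\le\|T\|^2\,\tr E^TE<\tr E^TE$ for $E\ne0$, and the Hessian is
positive.

The gradient of $f$ is $E=c^{-1}ZU^{-1}$. In this direction (\ref{geod}) gives
$\dot Z=Z/c$. For a generator $\xi\in so(m)$ the momentum map is, up to a
constant, the component of ${\cal L}^{-1}\xi{\cal L}$ along the $su(2)$ that defines
$Q$. For any representative with lower left block $Z$, the $so(4)$ block of
${\cal L}^{-1}\xi{\cal L}$ is $-Z^T\xi Z$. So $V$ is a homogeneous quartic
polynomial in $Z$, and its derivative along ${\rm grad}\,f$ is $4V/c$. This
proves (\ref{fprop}).

\medskip\noindent$\bullet$ {\it The quotient $\QM_8$.}

We use the quaternionic quotient of Galicki and Lawson \cite{GL}, which Galicki
applied to supergravity in \cite{Gal}. Let a circle act on a quaternionic
K\"ahler manifold of nonzero scalar curvature, and let it act freely on the zero
set of its momentum map. Then the quotient of the zero set is quaternionic
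K\"ahler. Its tangent space is the orthogonal complement of $k$ and the $J_uk$.
Its bundle $Q$, with the connection, descends from the original one. In
particular the normalization (\ref{Rtarget}) is preserved.

Realize quaternionic hyperbolic space as the unit ball of $\IH^3$, with
$J_1,J_2,J_3$ given by right multiplication by $-i,-j,-k$. Consider the
isometric action of $\IR/2\pi\mathbb{Z}$
\begin{equation}\label{circle}
w\longmapsto e^{3it/2}\,w\,e^{-it/2}.
\end{equation}
Writing $w=z+\zeta j$ with $z,\zeta\in\IC^3$, it reads
$(z,\zeta)\mapsto(e^{it}z,e^{2it}\zeta)$. In homogeneous coordinates $(1,w)$ its
generator is $\frac i2\,{\rm diag}(1,3,3,3)\in sp(1,3)$. The momentum map is
therefore proportional to $(i-3\sum_r\bar w_r\,i\,w_r)/(1-|w|^2)$, and its zero
set is
\begin{equation}
|z|^2-|\zeta|^2=\tfrac13,\qquad\sum_r\bar z_r\zeta_r=0 .
\end{equation}
Here $z\ne0$, so the action is free. We call the quotient $\QM_8$. It is
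complete, being the quotient of a closed submanifold of a complete manifold by
a compact group of isometries. The locus $\zeta=0$ is $S^5/U(1)=\CP$.

The complex ball $\{\zeta=0\}$ is the fixed set of the isometry
$w\mapsto iwi^{-1}$, so it is totally geodesic. The only complex structures in
$Q$ that preserve its tangent spaces are $\pm J_1$. Hence $J_1$ is parallel along
it. Also, $J_1$ is invariant under (\ref{circle}) and acts on $\IC^3$ as $-i$. It
therefore descends to $\CP$ with property i) of section 5.2.

It follows that $\omega=-\kappa_1|_{\CP}$ is a positive $(1,1)$-form. Up to sign
it is the curvature of the plane bundle $J_1^\perp$, so it is closed. The action
(\ref{circle}) rotates $J_2,J_3$ by the angle $\pm t$. Thus $J_1^\perp$ is
associated with the Hopf fibration $S^5\to\CP$ with weight $\pm1$, and
$[\omega]/2\pi$ generates $H^2(\CP,\mathbb{Z})$. Positivity selects the hyperplane
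class. This is property ii).

\section*{Appendix B: Conventions and gauged connections}
\setcounter{section}{2}\setcounter{equation}{0}

We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. On two-forms
$\la\varphi,\psi\ra=\frac12\varphi_{ab}\psi^{ab}$, so $|\theta_u|^2=2$. On linear
maps $|L|^2=\sum_b|Le_b|^2$. The operator $\cR$ is the identity on the unit
sphere. With these conventions
\begin{equation}\label{Rspace}
R^M(X,Y)=-\tfrac12\sum_u(\cR\theta_u)(X,Y)\,j_u+\dots,
\end{equation}
where the dots commute with all the $j_u$. On a quaternionic K\"ahler manifold
of scalar curvature $-4m(m+2)$ one has \cite{Besse}
\begin{equation}\label{Rtarget}
R^{\QM}(X,Y)=\tfrac12\sum_u\kappa_u(X,Y)\,J_u+\dots,
\end{equation}
where the dots commute with $Q$. For $m=1$ this is taken as the definition.

The momentum map is the $Q$-component of the derivative of the Killing vector,
$\nabla k_\alpha=\frac12\sum_uP^u_\alpha J_u+\dots$. The Killing identity
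$\nabla_X(\nabla k)=R^{\QM}(X,k)$ then gives the usual relation
\begin{equation}\label{dP}
\nabla_XP^u_\alpha=\kappa_u(X,k_\alpha)=-h(X,J_uk_\alpha).
\end{equation}

We absorb the gauge coupling constant in $A$. Then $Dq=dq+A^\alpha k_\alpha$, and
the gauged connection on $q^*T\QM$ is $Dv=\nabla v+A^\alpha\nabla_vk_\alpha$. It
satisfies
\begin{align}
(D_XDq)(Y)-(D_YDq)(X)&=\cF^\alpha(X,Y)\,k_\alpha,\label{DDq}\\
R^D(X,Y)&=R^{\QM}(D_Xq,D_Yq)+\cF^\alpha(X,Y)\,\nabla k_\alpha .\label{RD}
\end{align}
Both identities are gauge covariant, and both are immediate in a gauge where
$A$ vanishes at the given point. Under (\ref{I1}), the $Q$-component of
(\ref{RD}) equals the $\Lambda^+$-component of (\ref{Rspace}). This is
(\ref{curv}).

\end{document}
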